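\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}

\title{Near-Optimal Bounds for Computing a Data Distribution\\ from Query Selectivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ axis-parallel rectangles in $\R^d$, each labeled with an observed selectivity, we seek a small discrete distribution whose $\ell_p$ empirical error is within $\delta$ of the best possible. Agarwal, Raychaudhury, Sintos, and Yang compute one of size $O(\delta^{-2})$ in time $\tO(n\delta^{-2}+\delta^{-4}+\delta^{-d-2})$, or alternatively $\tO(n\delta^{-2}+\delta^{-8}+\delta^{-d/2-2})$.

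For the $\ell_1$ error we give a Monte Carlo algorithm that runs in time $\tO(\delta^{-2}+\delta^{-d/2})$, independent of $n$, and returns $\tO(\delta^{-1})$ points. Up to logarithmic factors, the size is optimal, and so is the time as a function of $\delta$. The time lower bound is unconditional for $d\le4$. For $d\ge5$ it holds for combinatorial algorithms under the combinatorial clique hypothesis. For the $\ell_2$ error we obtain the same time and the near-optimal size $\tO(\delta^{-1/2})$. For the $\ell_\infty$ error we obtain size $\tO(\delta^{-1})$ in time $\tO(n+n^{1-1/(2d)}\delta^{-1-\gamma}+\delta^{-2-\gamma}+\delta^{-d/2})$, for every fixed $\gamma>0$.
\end{abstract}

\section{Introduction}

A query optimizer compares execution plans by estimating \emph{selectivities}, the fractions of a table that satisfy given predicates. Query-driven estimators do this without looking at the table. They fit a model of the data to the selectivities of past queries and evaluate new queries on the model~\cite{STHoles,QuickSel}. Hu et al.~\cite{Hu} proved that a distribution that fits enough past range queries generalizes to new ones. What remains is the computational problem of finding such a distribution.

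Agarwal, Raychaudhury, Sintos, and Yang~\cite{ARSY} solve this problem with additive error $\delta$ in time near-linear in the number of queries. Their algorithm performs about $\delta^{-2}$ rounds of multiplicative weight updates. Each round scans all queries and finds an approximately deepest point among weighted rectangles. They also give evidence that combinatorial algorithms need time about $\delta^{-d/2}$, the cost of a single deepest-point computation on $1/\delta$ rectangles. We show that for $d\ge4$ the entire $\ell_1$ or $\ell_2$ fitting problem can be solved at this cost.

\paragraph{Problem Statement.}
Fix a constant $d\ge1$. A \emph{rectangle} is a product of $d$ intervals. A \emph{training set} is a list $\Z=((R_1,s_1),\dots,(R_n,s_n))$ of rectangles with labels $s_i\in[0,1]$, which need not be consistent with any distribution. All distributions $\mu$ in this paper have finite support, and the \emph{size} $|\mu|$ is the number of support points. As in~\cite{ARSY}, set
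\[
\err_p(\mu,\Z)=\frac1n\sum_{i=1}^n|\mu(R_i)-s_i|^p,\qquad
\err_\infty(\mu,\Z)=\max_i|\mu(R_i)-s_i|,
\]
and $\alpha_p^*=\min_\mu\err_p(\mu,\Z)$. Given $\delta,\phi\in(0,1/2)$, the goal is a small $\mu$ such that $\err_p(\mu,\Z)\le\alpha_p^*+\delta$ with probability at least $1-\phi$.

We use a randomized real RAM with $\exp$ and $\log$, in which $\Z$ is stored in an array. The notation $\tO$ hides factors polylogarithmic in $1/\delta$ and $1/\phi$. In the bounds of~\cite{ARSY} and for $p=\infty$, it also hides powers of $\log n$.

\paragraph{Our results.}
The table compares our bounds with those of~\cite{ARSY}, which are the best we know of. Here $\gamma>0$ is any constant.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
 & $p$ & time & size\\\hline
\cite{ARSY}, theorems & $1,2,\infty$ & $\tO(n\delta^{-2}+\delta^{-4}+\delta^{-d-2})$ & $O(\delta^{-2})$\\
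\cite{ARSY}, remark in \S3 & $1$ & $\tO(n\delta^{-2}+\delta^{-8}+\delta^{-d/2-2})$ & $O(\delta^{-2})$\\
Theorem~\ref{thm:main} & $1$ & $\tO(\delta^{-2}+\delta^{-d/2})$ & $\tO(\delta^{-1})$\\
Theorem~\ref{thm:two} & $2$ & $\tO(\delta^{-2}+\delta^{-d/2})$ & $\tO(\delta^{-1/2})$\\
Theorem~\ref{thm:inf} & $\infty$ & $\tO(n+n^{1-1/(2d)}\delta^{-1-\gamma}+\delta^{-2-\gamma}+\delta^{-d/2})$ & $\tO(\delta^{-1})$\\\hline
\end{tabular}
\end{center}
The running times are the main contribution. The sizes come from known discrepancy techniques.

In Section~\ref{sec:basic} we turn Chan's space partition for Klee's measure problem~\cite{Chan13} into a convex program of size $\tO(\delta^{-2}+\delta^{-d/2})$. Its variables describe one-dimensional marginals inside the cells of the partition. The key fact is that an inconsistency at a cell can be repaired at a cost that depends only on the boxes still unresolved there. Most cells therefore need very little accuracy. In Section~\ref{sec:improved} we use this to solve the program in near-linear time, by a stochastic method that visits each cell only as often as its accuracy requires.

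Section~\ref{sec:ext} treats other error functions. The $\ell_\infty$ error needs a different algorithm, because no query can be ignored. Section~\ref{sec:hard} shows that all three sizes are optimal up to logarithmic factors, that the term $\delta^{-2}$ is necessary for $p=1$, and that a smaller exponent than $d/2$ would speed up clique detection.

\section{Basic Algorithm}\label{sec:basic}

In this section and the next, $\ell:\R\to\R$ is a convex $1$-Lipschitz function with $\ell(0)=0$ whose values and subgradients take constant time to compute. We write $\err(\mu,\Z)=\frac1n\sum_i\ell(\mu(R_i)-s_i)$, and $\alpha^*$ for its minimum. The $\ell_1$ error is the case $\ell(r)=|r|$. Set $\eps=\delta/20$.

The basic algorithm replaces the training set by $\tO(1/\eps)$ weighted boxes, solves a convex program built from them, and converts the solution into a distribution.

\subsection{Reduction to few boxes}\label{sec:few}

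Let $\Sa$ consist of $m$ independent uniform draws from $\Z$.

\begin{lemma}\label{lem:sample}
For a suitable $m=O(\eps^{-2}\log\eps^{-1})$, we have $\E\sup_\mu|\err(\mu,\Sa)-\err(\mu,\Z)|\le\eps$.
\end{lemma}
\begin{proof}
Index $\Sa$ by $1,\dots,m$ and let $\sigma_i$ be independent random signs. By symmetrization, the expectation is at most $\frac2m\E\sup_\mu|\sum_i\sigma_i\ell(\mu(R_i)-s_i)|$. The contraction inequality~\cite[Theorem~4.12]{LT} states that $\E\sup_t|\sum_i\sigma_i\varphi_i(t_i)|\le2\,\E\sup_t|\sum_i\sigma_it_i|$, where $t$ ranges over a bounded set and the $\varphi_i$ are $1$-Lipschitz with $\varphi_i(0)=0$. Taking $\varphi_i(t)=\ell(t-s_i)-\ell(-s_i)$ gives the bound
\[
\frac2{\sqrt m}+\frac4m\,\E\sup_\mu\Bigl|\sum_i\sigma_i\mu(R_i)\Bigr|.
\]
This supremum is attained at a point mass, and points have at most $(4m+1)^d$ membership patterns in the $m$ rectangles. By Hoeffding's inequality and a union bound, its expectation is $O(\sqrt{m\log m})$.
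\end{proof}

On each axis, the endpoints of the rectangles of $\Sa$ divide the line into at most $4m+1$ points and open intervals. Number these in order, repeating the last one until their number is a power of two, $U=2^L=O(m)$. This replaces $\R^d$ by the grid $Q=\{0,\dots,U-1\}^d$, and each rectangle by a \emph{box} $\prod_a[l_a,r_a)$ with integer endpoints. Membership patterns are preserved. At the end we map each grid point back to a representative in $\R^d$.

A box is \emph{dyadic} if every side has the form $[i2^j,(i+1)2^j)$. Put $\kappa=(2L)^d$. Every box is a disjoint union of at most $\kappa$ dyadic boxes, which we call its \emph{pieces}. Every point lies in at most $\kappa$ dyadic boxes.

Let $N=\kappa/\eps$. For a dyadic box $D$, let $w_D$ be $N$ times the fraction of rectangles of $\Sa$ that have $D$ as a piece. Let $H=\{D:w_D\ge1\}$. The total weight of $H$ is at most $W=\kappa N=\tO(1/\eps)$. Let $H_i$ be the set of pieces of the $i$th sampled rectangle that belong to $H$. For $z\in\R^H$ define
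\[
\Lo(z)=\frac1m\sum_{i=1}^m\ell\Bigl(\sum_{D\in H_i}z_D-s_i\Bigr),
\]
and write $\Lo(\mu)$ for its value at $z_D=\mu(D)$. Since $\ell$ is $1$-Lipschitz,
\begin{align}
|\Lo(\mu)-\err(\mu,\Sa)|&\le\sum_{D\notin H}\frac{w_D}N\,\mu(D)\le\frac\kappa N=\eps,\label{eq:light}\\
N|\Lo(z)-\Lo(z')|&\le\sum_{D\in H}w_D|z_D-z'_D|.\label{eq:lip}
\end{align}
It therefore suffices to minimize $\Lo(\mu)$. We assume $H\ne\emptyset$, since otherwise $\Lo$ is constant.

\subsection{A compact convex program}\label{sec:program}

An integer $t$ \emph{cuts} $[l,r)$ if $l<t<r$. A box $D$ is \emph{active} in a box $\Delta$ if it meets $\Delta$ and, on at least two axes, an endpoint of $D$ cuts the side of $\Delta$. If $D$ meets $\Delta$ and is not active, then it is a slab in $\Delta$:
\begin{equation}\label{eq:slab}
D\cap\Delta=\{q\in\Delta:q_a\in D_a\}\quad\text{for some axis }a.
\end{equation}

We use a tree in which each node $v$ has a box $\Delta_v$, its \emph{cell}. The root $o$ has cell $Q$. Let $A_v$ be the set of boxes of $H$ that are active in $\Delta_v$. Let $A_o^+=H$, and let $A_u^+=A_v$ for each child $u$ of $v$. Cells are nested, so $A_v\subseteq A_v^+$. The following construction is due to Chan~\cite{Chan13}. We include the proof because we need the bound for $r=2$.

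\begin{lemma}\label{lem:tree}
Let $H$ be a nonempty multiset of boxes with weights $w_D\ge1$ that sum to at most $W\ge2$. In $O((W+W^{d/2})\log^2W)$ time one can build a tree of height $O(\log W)$ with the following properties. A node $v$ is a leaf exactly when $A_v=\emptyset$. Any other node $v$ has either one child with the same cell, or two children obtained by splitting a side of $\Delta_v$ at an endpoint of a box of $A_v$. Finally,
\[
\sum_v w(A_v^+)^r=O\bigl((W^r+W^{d/2})\log W\bigr)\qquad(r=1,2).
\]
\end{lemma}
\begin{proof}
A \emph{ridge} at $v$ is a box $D\in A_v$ together with two of its endpoints, on distinct axes $a$ and $b$, that cut the corresponding sides of $\Delta_v$. At depth $h$, axis $a$ has \emph{rank} $\tau(a)=(a-h)\bmod d$, and the ridge has potential $w_D2^{(\tau(a)+\tau(b))/d}$. Let $\Phi_v$ be the total potential at $v$. Then $w(A_v)\le\Phi_v$, and $\Phi_o\le CW$ for a constant $C\ge1$.

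At an internal node, split the axis of rank $0$ at the median position of the ridges that use this axis, weighted by potential. If there are none, create one child with the same cell. A ridge that does not use this axis has its potential multiplied by $2^{-2/d}$ in a child. A ridge that uses it has its potential multiplied by $2\cdot2^{-2/d}$, but each child retains at most half of these ridges by potential. Hence $\Phi_v\le CW2^{-2h/d}$ at depth $h$.

Internal nodes have $\Phi_v\ge1$, so their depths satisfy $2^h\le(CW)^{d/2}$. In this range, depth $h$ contributes at most $2^h(CW2^{-2h/d})^r\le\max\{(CW)^r,(CW)^{d/2}\}$ to $\sum_vw(A_v)^r$. Each node has at most two children, which gives the displayed bound. The work at $v$ is dominated by sorting $O(|A_v^+|)$ numbers, and $|A_v^+|\le w(A_v^+)$.
\end{proof}

\paragraph{Variables.}
For a node $v$ and an axis $a$, the endpoints of the boxes of $A_v^+$ divide the $a$th side of $\Delta_v$ into \emph{the intervals of $v$}. We introduce one nonnegative variable per interval. We view these variables as a measure $\xi_{v,a}$ that places each value on the first element of its interval. Define
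\[
F_{v,a}(t)=\xi_{v,a}([0,t)),\qquad M_{v,a}=F_{v,a}(U),\qquad M_v=M_{v,1}.
\]
For every $D\in A_v$ we also introduce a variable $z_{v,D}\ge0$, which stands for the mass of $D\cap\Delta_v$. For $D\in A_v^+\setminus A_v$, the symbol $z_{v,D}$ is an abbreviation. It means $0$ if $D$ misses $\Delta_v$, and otherwise $\xi_{v,a}(D_a)$ for a fixed axis $a$ satisfying~\eqref{eq:slab}. Let $x$ be the vector of all variables, and let $z_o=(z_{o,D})_{D\in H}$.

\paragraph{Objective.}
To each pair $(v,D)$ with $D\in A_v^+$ we attach the equations $M_{v,a}=M_v$ for all $a$, and also $M_o=1$ if $v=o$. If $D\in A_v$, we further attach
\[
M_v=\sum_uM_u,\qquad z_{v,D}=\sum_uz_{u,D},\qquad F_{v,a}(t)=\sum_uF_{u,a}(t).
\]
Here $u$ ranges over the children of $v$, and the last equation appears for every axis $a$ and both endpoints $t$ of $D_a$. Let $\rho_{v,D}(x)$ be the sum of the absolute violations of these $O(1)$ equations. The program minimizes, over $x\ge0$,
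\begin{equation}\label{eq:psi}
\Psi(x)=N\Lo(z_o)+(4d+5)\sum_v\sum_{D\in A_v^+}w_D\,\rho_{v,D}(x).
\end{equation}
By Lemma~\ref{lem:tree}, it has $\tO(\eps^{-2}+\eps^{-d/2})$ variables and terms.

\subsection{Analysis}

Let $\Gamma=(d+\kappa)(h+1)=\tO(1)$, where $h$ is the height of the tree.

\begin{lemma}\label{lem:complete}
For every distribution $\mu$ on $Q$ there is an $x\ge0$ with $\|x\|_1\le\Gamma$ and $\Psi(x)=N\Lo(\mu)$.
\end{lemma}
\begin{proof}
Give an interval $I$ of $v$ on axis $a$ the value $\mu\{q\in\Delta_v:q_a\in I\}$, and set $z_{v,D}=\mu(D\cap\Delta_v)$ for $D\in A_v$. By~\eqref{eq:slab}, the last identity then holds for all $D\in A_v^+$, and every equation is satisfied. A point lies in at most $\kappa$ boxes of $H$, so the variables of $v$ sum to at most $(d+\kappa)\mu(\Delta_v)$. The cells at any one depth are disjoint.
\end{proof}

\begin{lemma}\label{lem:repair}
From any $x\ge0$ one can compute, in $\tO(W+W^{d/2})$ time, a distribution $\nu$ on $Q$ with $N\Lo(\nu)\le\Psi(x)$.
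\end{lemma}
\begin{proof}
We use two operations on measures.

To \emph{rescale} a measure to mass $M$, multiply it by a constant. If the measure is zero, place an atom of mass $M$ anywhere in its domain instead. The measure of any set changes by at most the change in total mass.

To \emph{rearrange} axis $a$ to a target marginal $\xi$ of the same total mass, sort the atoms by their $a$th coordinate. Match them in order with the atoms of $\xi$, splitting atoms as needed, and replace their $a$th coordinates accordingly. This adds at most $|\xi|$ atoms and preserves the other marginals. The mass that crosses a threshold $t$ equals the absolute difference between the old and new masses of $\{q_a<t\}$.

Let $\xi'_{v,a}$ be $\xi_{v,a}$ rescaled to mass $M_v$. Working bottom-up, we build a measure $\nu_v$ on $\Delta_v$ with marginals $\xi'_{v,a}$. First rescale $\sum_u\nu_u$, which is zero at a leaf, to mass $M_v$, and call the result $\nu_v^0$. Then rearrange each axis $a$ to $\xi'_{v,a}$. The output $\nu$ is $\nu_o$ rescaled to mass $1$. Node $v$ creates $O(|A_v^+|)$ atoms, and each atom is handled at $O(\log W)$ nodes. This gives the time bound.

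Fix $D\in H$. Whenever $D\in A_v^+$, put $e_v=|\nu_v(D)-z_{v,D}|$. If $D\notin A_v$, then either $e_v=0$ or, by~\eqref{eq:slab},
\[
e_v=|\xi'_{v,a}(D_a)-\xi_{v,a}(D_a)|\le|M_v-M_{v,a}|\le\rho_{v,D}.
\]
Now suppose $D\in A_v$, and put $\rho=\rho_{v,D}+\sum_u\rho_{u,D}$. For an endpoint $t$ of $D_a$, the triangle inequality gives
\begin{align*}
\bigl|\nu_v^0\{q_a<t\}-\xi'_{v,a}([0,t))\bigr|
&\le\Bigl|M_v-\sum_uM_u\Bigr|+\sum_u|M_u-M_{u,a}|\\
&\quad+\Bigl|\sum_uF_{u,a}(t)-F_{v,a}(t)\Bigr|+|M_{v,a}-M_v|\ \le\ \rho.
\end{align*}
Mass enters or leaves $D$ only by crossing an endpoint, so each of the $d$ rearrangements changes the measure of $D$ by at most $2\rho$. The rescaling changes it by at most $\rho$, and $|z_{v,D}-\sum_uz_{u,D}|\le\rho$. Therefore $e_v\le\sum_ue_u+(2d+2)\rho$.

When we unroll this recurrence, each $\rho_{v,D}$ is charged at most twice, at $v$ and at its parent. The final rescaling costs at most $|M_o-1|\le\rho_{o,D}$. Hence
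\[
|\nu(D)-z_{o,D}|\le(4d+5)\sum_{v:D\in A_v^+}\rho_{v,D},
\]
and the lemma follows from~\eqref{eq:lip}.
\end{proof}

Thus it is enough to minimize $\Psi$ with additive error $1$. For the $\ell_1$ error this is a linear program, which already gives a running time polynomial in $1/\delta$.

\section{The Improved Algorithm}\label{sec:improved}

We now minimize $\Psi$ in $\tO(\eps^{-2}+\eps^{-d/2})$ time. The terms of node $v$ have total coefficient $O(w(A_v^+))$. A stochastic method should therefore need about $w(A_v^+)^2$ samples at $v$, and Lemma~\ref{lem:tree} bounds the sum of these squares. The difficulty is to keep the errors of the many nodes from adding up. Multiplicative updates achieve this, because the error at a node is proportional to the mass of its variables, and the total mass is only $\Gamma$.

\paragraph{Sampling the terms.}
Divide the terms of~\eqref{eq:psi} into \emph{groups}: one for the $m$ terms of $N\Lo$, and one for the absolute violations attached to each node. Let $\lambda_g\ge1$ be the total coefficient of group $g$. Then
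\[
\Psi(x)=\sum_g\lambda_g\,\E_{i\sim g}\,\varphi_i(\langle a_i,x\rangle),
\]
where $i\sim g$ is a term of $g$ drawn in proportion to its coefficient, and each $\varphi_i$ is convex and $1$-Lipschitz. We use three properties.
\begin{enumerate}
\item The entries of each $a_i$ lie in $\{0,\pm1\}$. For terms of $\Lo$ this holds because disjoint pieces share no variable.
\item Each variable occurs in at most two groups: those of its node and of the parent. For the root, the group of $\Lo$ takes the place of the parent.
\item $\Lambda:=\sum_g\lambda_g^2=N^2+O(\sum_vw(A_v^+)^2)=\tO(\eps^{-2}+\eps^{-d/2})$.
\end{enumerate}

Add one slack variable that occurs in no term, and let $k$ be the number of variables. Set $\eta=1/(4\Lambda\Gamma)$ and $T=\lceil8\Lambda\Gamma^2\ln k\rceil$. Start from the uniform vector $x^{(1)}$ of total mass $\Gamma$. In step $t$, draw a group $g$ with probability $\lambda_g^2/\Lambda$, draw $i\sim g$, and set
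\[
\nabla^{(t)}=\frac{\Lambda}{\lambda_g}\,\varphi_i'(\langle a_i,x^{(t)}\rangle)\,a_i,\qquad
x_j^{(t+1)}\propto x_j^{(t)}\exp(-\eta\nabla_j^{(t)}),\qquad\|x^{(t+1)}\|_1=\Gamma.
\]
Here $\varphi_i'$ is any subgradient. Return $\bar x=\frac1T\sum_{t\le T}x^{(t)}$.

\begin{lemma}\label{lem:solve}
For every distribution $\mu$ on $Q$, $\E\Psi(\bar x)\le N\Lo(\mu)+1$. The vector $\bar x$ can be computed in $\tO(\eps^{-2}+\eps^{-d/2})$ time.
\end{lemma}
\begin{proof}
Let $x^*$ be the vector of Lemma~\ref{lem:complete}, padded to mass $\Gamma$ with the slack variable. By property~1, $\eta|\nabla_j^{(t)}|\le1/(4\Gamma\lambda_g)\le1$. Under this condition, the standard bound for exponential weights~\cite[Theorem~2.3]{AHK} reads
\[
\sum_t\langle\nabla^{(t)},x^{(t)}-x^*\rangle\le\frac{\Gamma\ln k}\eta+\eta\sum_t\sum_jx_j^{(t)}\bigl(\nabla_j^{(t)}\bigr)^2 .
\]
Conditioned on $x^{(t)}$, the mean of $\nabla^{(t)}$ is a subgradient of $\Psi$ at $x^{(t)}$. Under the same conditioning, properties~1 and~2 give
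\[
\E\sum_jx_j^{(t)}\bigl(\nabla_j^{(t)}\bigr)^2\le\sum_g\frac{\lambda_g^2}\Lambda\cdot\frac{\Lambda^2}{\lambda_g^2}\sum_{j\text{ occurs in }g}x_j^{(t)}\le2\Lambda\Gamma .
\]
By convexity, $\E\Psi(\bar x)-\Psi(x^*)\le\Gamma\ln k/(\eta T)+2\eta\Lambda\Gamma\le1$.

For the running time, store the variables in an array, with those of each $\xi_{v,a}$ consecutive and sorted. Each $a_i$ is then a signed sum of the indicators of $O(\kappa)$ contiguous ranges. With each $x_j$ keep an accumulator $y_j$. Build a balanced binary tree on the array. Each of its nodes stores the sum of the pairs $(x_j,y_j)$ below it and a pending $2\times2$ linear map, which is pushed to the children when the node is visited. In $O(\log k)$ time we can sum a range or apply a linear map to all pairs in a range. Evaluating $\langle a_i,x\rangle$, updating, normalizing, and setting $y\leftarrow y+x$ take $O(\kappa)$ such operations. So a step costs $\tO(1)$, and property~3 bounds $T$.
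\end{proof}

\paragraph{Reducing the size.}
We use repeated low-discrepancy halving~\cite{CM,Phillips,DM}. Signs are chosen by the algorithm of Alweiss, Liu, and Sawhney~\cite[Theorem~1.1]{ALS}. Given $t$ vectors in $\R^M$ of Euclidean norm at most $1$, it finds, with probability $1-\phi$, a signed sum of maximum norm $O(\log(Mt/\phi))$. It performs $O(1)$ operations per nonzero entry.

\begin{lemma}\label{lem:halve}
Let $\zeta,\phi\in(0,1/2]$.
\begin{enumerate}
\item[(a)] Let $\pi$ be a distribution on items, each carrying a vector in $\{0,\pm1\}^M$ with at most $\kappa$ nonzero entries. In time $O(\kappa(|\pi|+\zeta^{-2}))$, up to logarithmic factors, one can compute a uniform distribution $\pi'$ on a multiset of $O(\zeta^{-1}\sqrt\kappa\log\frac M{\zeta\phi})$ items, with $\E\pi'=\pi$. With probability $1-\phi$, the mean vectors of $\pi$ and $\pi'$ differ by at most $\zeta$ in every coordinate.
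\item[(b)] Let $\nu$ be a distribution on $\R^d$. In time $O(|\nu|+\zeta^{-2})$, up to logarithmic factors, one can compute a distribution $\nu'$ of size $O(\zeta^{-1}\log^{3d/2+1}\zeta^{-1})$ with $\E\nu'=\nu$ and $\E\sup_R(\nu'(R)-\nu(R))^2\le\zeta^2$, where $R$ ranges over all rectangles.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Draw $O(\zeta^{-2}\log(M/\phi))$ independent items, their number a power of two. By Hoeffding's inequality, the error is at most $\zeta/2$ with probability $1-\phi/2$. To halve a multiset of $t$ items, pair them and sign the difference vectors, which have norm at most $2\sqrt\kappa$. Use arbitrary signs if the signing algorithm fails. Negate all signs with probability $1/2$, and keep the item of each pair that has a positive sign. Each item survives with probability $1/2$, so the step is unbiased. With probability $1-\phi/2$, every such step moves the mean by $O(t^{-1}\sqrt\kappa\log\frac M{\zeta\phi})$. These errors form a geometric series, whose sum is at most $\zeta/2$ if we stop at the stated size.

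(b) An independent sample of $O(\zeta^{-2}\log\zeta^{-1})$ points approximates all rectangles within $\zeta/4$ with probability $1-\zeta^2/4$~\cite{VC}. Replace the coordinates of the sample by their ranks. The resulting grid has $\kappa=O(\log^d\zeta^{-1})$. Let each point carry the indicator vector of the dyadic boxes that contain it, and apply (a) with accuracy $\zeta/(4\kappa)$ and failure probability $\zeta^2/4$. Except with probability $\zeta^2/2$, every rectangle has total error at most $\zeta/2$. The error is always at most $1$.
\end{proof}

\begin{theorem}\label{thm:main}
Given a training set $\Z$ of $n$ rectangles in $\R^d$ and $\delta,\phi\in(0,1/2)$, one can compute in $\tO(\delta^{-2}+\delta^{-d/2})$ time, independent of $n$, a distribution $\mu$ of size $O(\delta^{-1}\log^{3d/2+1}\delta^{-1})$ such that $\err_1(\mu,\Z)\le\alpha_1^*+\delta$ with probability at least $1-\phi$. The same holds for every loss $\ell$ allowed in Section~\ref{sec:basic}.
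\end{theorem}
\begin{proof}
Let $\mu^*$ be optimal for $\Z$. Draw $\Sa$, compute $\bar x$, and convert it into $\nu$ by Lemma~\ref{lem:repair}. For fixed $\Sa$, Lemma~\ref{lem:solve} and~\eqref{eq:light} give $\E\,\err(\nu,\Sa)\le\err(\mu^*,\Sa)+2\eps+1/N$. We have $1/N\le\eps$ and $\E\,\err(\mu^*,\Sa)=\alpha^*$. So Lemma~\ref{lem:sample} yields
\begin{equation}\label{eq:before}
\E\,\err(\nu,\Z)\le\alpha^*+4\eps .
\end{equation}
Apply Lemma~\ref{lem:halve}(b) with $\zeta=\eps$. The excess $\err(\nu',\Z)-\alpha^*$ is nonnegative and has mean at most $5\eps=\delta/4$. It is therefore at most $\delta/2$ with probability at least $1/2$.

Generate $O(\log\phi^{-1})$ independent candidates in this way. Evaluate them, using range trees, on a fresh sample of $O(\delta^{-2}\log\phi^{-1})$ elements of $\Z$, and return the best. With probability $1-\phi$, some candidate has excess at most $\delta/2$ and all estimates are accurate to $\delta/4$.
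\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{The $\ell_2$ error}

For a fixed finite $p\ge1$, let $\ell(r)=|r|^p/p$ on $[-1,1]$, continued linearly with slopes $\pm1$. Theorem~\ref{thm:main}, run with $\delta/p$, then applies to $\err_p$. For $p=2$ fewer points suffice.

\begin{theorem}\label{thm:two}
In $\tO(\delta^{-2}+\delta^{-d/2})$ time one can compute a distribution $\mu$ of size $O(\delta^{-1/2}\log^{3d/2+1}\delta^{-1})$ such that $\err_2(\mu,\Z)\le\alpha_2^*+\delta$ with probability at least $1-\phi$.
\end{theorem}
\begin{proof}
After~\eqref{eq:before}, apply Lemma~\ref{lem:halve}(b) with $\zeta=\sqrt\eps$. Since $\nu'$ is unbiased given $\nu$,
\[
\E(\nu'(R_i)-s_i)^2=(\nu(R_i)-s_i)^2+\E(\nu'(R_i)-\nu(R_i))^2\le(\nu(R_i)-s_i)^2+\eps .
\]
The rest of the proof of Theorem~\ref{thm:main} is unchanged.
\end{proof}

\subsection{The $\ell_\infty$ error}

We now map all $n$ rectangles to a grid $Q$ as in Section~\ref{sec:few}. Let $Y=\{1,\dots,n\}\times\{\pm1\}$ and
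\[
G((i,\sigma),q)=\sigma\bigl(\one[q\in R_i]-s_i\bigr)\in[-1,1],
\]
extended bilinearly to distributions. Then $\err_\infty(\mu,\Z)=\max_{x\in Y}G(x,\mu)$, so $\alpha^*_\infty$ is the value of a zero-sum game. Each player will run multiplicative weights on a small working set, and enlarge that set by sampling from its whole domain. Accurate samples are expensive, but they will be needed only rarely.

We treat the two players together. Let $(X,\F)$ be either $(Q,\{-G(y,\cdot)\})$ or $(Y,\{G(\cdot,\mu)\})$, where $y$ and $\mu$ range over distributions on $Y$ and $Q$. Both classes are convex. A function is represented by the distribution that defines it. In the next lemma, $k$ is at most polynomial in $n/(\delta\phi)$, and ``with high probability'' means that the failure probability is any desired inverse polynomial in $n/(\delta\phi)$.

\begin{lemma}\label{lem:gibbs}
Let $k\ge1$.
\begin{enumerate}
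\item[(a)] There is a family of $\exp(\tO(k))$ functions on $X$ such that every $f\in\F$ is, up to an additive constant, within $1/k$ of one of them everywhere.
\item[(b)] Given $f\in\F$ with a representation of size $s$, and $0\le\beta\le k$, one can draw $\tO(k)$ independent samples from a distribution that, with high probability, is pointwise at least $e^{-2}$ times the distribution proportional to $e^{\beta f}$. For $X=Q$ this takes $\tO(s+k^2+k^{d/2})$ time. For $X=Y$ it takes $\tO(s+k^2+kn^{1-1/(2d)})$ time, after $\tO(n)$ preprocessing for each value of $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ carry the indicator vector of the dyadic boxes that contain it. Let $(i,\sigma)$ carry $\sigma$ times the indicator vector of the pieces of $R_i$. The inner product of these vectors is $\sigma\one[q\in R_i]$. Apply Lemma~\ref{lem:halve}(a), with accuracy $1/(k\kappa)$, to the distribution that defines $f$. We get a uniform distribution on $\tO(k)$ items whose function is within $1/k$ of $f$, up to a constant. Counting multisets proves (a). For (b), this replacement changes each probability by a factor of at most $e^2$. It remains to sample exactly for the new function.

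\emph{Case $X=Q$.} The target density is proportional to $\prod_D\exp(\theta_D\one[q\in D])$ for $\tO(k)$ boxes $D$ and reals $\theta_D$. We adapt the simplification step of~\cite{Chan13}. Build the tree of Lemma~\ref{lem:tree} on these boxes with unit weights. By~\eqref{eq:slab}, the factors of the boxes outside $A_v$ combine on $\Delta_v$ into a product $\prod_a\omega_{v,a}(q_a)$. We compute, top-down, the sum of $\omega_{v,a}$ over each interval of $v$.

At the root, $\omega_{o,a}$ is constant on each interval. For a child $u$ of $v$, we obtain $\omega_{u,a}$ from $\omega_{v,a}$ by including the factors of the boxes of $A_v\setminus A_u$ that are slabs along axis $a$. Each interval of $u$ is a union of intervals of $v$, and $\omega_{u,a}/\omega_{v,a}$ is constant on it. So one sweep per axis computes the sums for $u$. The total time is $\tO(k+k^{d/2})$.

At a leaf the density is a product, so its total mass is known. To sample, choose a leaf in proportion to its mass. Independently on each axis, choose an interval of the leaf in proportion to its sum, and walk up the tree. At each ancestor $v$, choose an interval of $v$ inside the current interval, in proportion to its sum under $\omega_{v,a}$. This is the correct conditional distribution, because all factors included below $v$ are constant on the current interval. At the root, choose a uniform element of the interval. With prefix sums, a sample costs $\tO(1)$.

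\emph{Case $X=Y$.} View each rectangle as the point of $\R^{2d}$ formed by its endpoints. For each $\sigma$, preprocess these points into a $kd$-tree with weights $e^{-\sigma\beta s_i}$, subtree sums, and pending multipliers. An atom $q$ of mass $\theta$ multiplies the weights of the rectangles containing $q$ by $e^{\sigma\beta\theta}$. These rectangles form an orthant, so the update visits $O(n^{1-1/(2d)})$ nodes~\cite{BCKO}. Apply the $\tO(k)$ updates, draw each sample by descending the trees, and undo the updates.
\end{proof}

\paragraph{Multiplicative weights on a working set.}
Fix $\gamma>0$ and a large constant $C$, and set
\[
c=\lceil1/\gamma\rceil,\quad b=\Bigl\lceil C\ln\frac n{\delta\phi}\Bigr\rceil,\quad K=b^{c+1},\quad k_j=b^{cj},\quad B_j=Kb^{j+1}.
\]
Let $J$ be the least integer with $k_J\ge2Kb/\delta$, and let $T=K^J=k_J^{1+1/c}$. Then $k_J=\tO(1/\delta)$, $T=\tO(\delta^{-1-\gamma})$, and $B_J\le\delta T/2$. Arrange the rounds $1,\dots,T$ in a $K$-ary hierarchy, in which a \emph{level-$j$ block} consists of $K^j$ consecutive rounds.

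A player keeps weights on $X$, initially zero. In round $t$ it announces the distribution $\pi_t$ proportional to its weights, and receives some $f_t\in\F$. It computes $c_t=\ln\E_{\pi_t}e^{f_t}$ and multiplies the weight of each $x$ by $e^{f_t(x)-c_t}$. This preserves the total weight. For a set $I$ of rounds, write $g_I=\sum_{t\in I}(f_t-c_t)$.

New weight is added just before each block $I$ of each level $j<J$. Let $I^-$ be the set of rounds of the parent block that precede $I$, and let $P_I\propto\exp(g_{I^-}/B_j)$. The player draws $\tO(k_j)$ approximate samples from $P_I$ and adds $1$ to the weight of each. Lemma~\ref{lem:gibbs}(b) applies, with $f$ the average of the $f_t$ over $I^-$ (arbitrary if $I^-=\emptyset$) and $\beta=|I^-|/B_j\le k_j$.

\begin{lemma}\label{lem:regret}
The player draws $\tO(T)$ samples in total. With probability $1-\phi/2$, even if the $f_t$ are chosen adaptively,
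\[
\max_{x\in X}\sum_{t=1}^T(f_t(x)-c_t)\le\delta T/2 .
\]
\end{lemma}
\begin{proof}
The number of samples is $Z=\sum_j(T/K^j)\,\tO(k_j)=\tO(T)$. This is $(b/\delta)^{O(1)}$, with an exponent independent of $C$. For large $C$ we thus have $b\ge\ln Z$ and $b\ge\ln|X|+6$. An element $x$ sampled for $I$ has weight at least $e^{g_I(x)}$ at the end of $I$, and the total weight never exceeds $Z$. Hence
\begin{equation}\label{eq:sampled}
g_I(x)\le b\quad\text{for every $x$ sampled for $I$.}
\end{equation}

We claim that, with probability $1-\phi/2$, every block $I$ of every level $j<J$ satisfies
\begin{equation}\label{eq:net}
P_I\{g_I>3B_j/K\}\le1/K .
\end{equation}
By Lemma~\ref{lem:gibbs}(a), $g_I$ is, up to a constant, within $K^j/k_j=b^j$ of a member $h$ of a fixed family of $\exp(\tO(k_j))$ functions. Condition on the history before the samples for $I$ are drawn, which fixes $P_I$. For each $h$ in the family, let $\theta_h$ be the largest number with $P_I\{h\ge\theta_h\}\ge1/K$. Each sample lands in this set with probability at least $e^{-2}/K$. Since $K=\tO(1)$, a union bound shows that $\tO(k_j)$ samples hit all these sets with high probability. We take a further union bound over the at most $2T$ blocks.

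Now let $h$ approximate $g_I$, and let $x$ be a sample with $h(x)\ge\theta_h$. By~\eqref{eq:sampled}, every $x'$ with $h(x')\le\theta_h$ satisfies $g_I(x')\le g_I(x)+2b^j\le3B_j/K$. Since $P_I\{h>\theta_h\}<1/K$, this proves~\eqref{eq:net}.

We show by induction that $g_I\le B_j$ everywhere, for each level-$j$ block $I$. For $j=0$ we have $g_I\le2$. If the bound holds at level $j<J$, then~\eqref{eq:net} gives
\[
\frac{\sum_x\exp(g_{I^-\cup I}(x)/B_j)}{\sum_x\exp(g_{I^-}(x)/B_j)}=\E_{P_I}e^{g_I/B_j}\le e^{3/K}+\frac eK\le e^{6/K}.
\]
Multiplying over the $K$ children of a level-$(j+1)$ block $I'$ yields $\sum_x\exp(g_{I'}(x)/B_j)\le e^6|X|$. Therefore $g_{I'}\le(\ln|X|+6)B_j\le B_{j+1}$. The case $j=J$ is the lemma.
\end{proof}

\begin{theorem}\label{thm:inf}
For every fixed $\gamma>0$, one can compute in time
\[
\tO\bigl(n+n^{1-1/(2d)}\delta^{-1-\gamma}+\delta^{-2-\gamma}+\delta^{-d/2}\bigr)
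\]
a distribution $\mu$ of size $O(\delta^{-1}\log^{3d/2+1}\delta^{-1})$ such that $\err_\infty(\mu,\Z)\le\alpha_\infty^*+\delta$ with probability at least $1-\phi$.
\end{theorem}
\begin{proof}
Run one player on $Q$ and one on $Y$, coupled by an extragradient step in the style of~\cite{Nem}. If they announce $\mu_t$ and $y_t$, form the distributions
\[
y_t'\propto y_t\,e^{G(\cdot,\mu_t)},\qquad\mu_t'\propto\mu_t\,e^{-G(y_t',\cdot)} .
\]
Give $-G(y_t',\cdot)$ to the first player and $G(\cdot,\mu_t')$ to the second. Let $c_t^Q$ and $c_t^Y$ be their values of $c_t$.

If $\pi'\propto\pi e^f$, then $\ln\E_\pi e^f=\E_{\pi'}f-\mathrm{KL}(\pi'\|\pi)$. Combining this identity with Pinsker's inequality in the first line below, and with Hoeffding's lemma in the second, we get
\begin{align*}
c_t^Q&\le-G(y_t',\mu_t')-\tfrac12\|\mu_t'-\mu_t\|_1^2,\\
c_t^Y&=\ln\E_{y_t}e^{G(\cdot,\mu_t)}+\ln\E_{y_t'}e^{G(\cdot,\mu_t')-G(\cdot,\mu_t)}\le G(y_t',\mu_t')+\tfrac12\|\mu_t'-\mu_t\|_1^2 .
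\end{align*}
So $c_t^Q+c_t^Y\le0$. Let $\bar\mu$ and $\bar y$ be the averages of the $\mu_t'$ and the $y_t'$. Adding the two bounds of Lemma~\ref{lem:regret} gives
\[
\err_\infty(\bar\mu,\Z)=\max_{x\in Y}G(x,\bar\mu)\le\min_{q\in Q}G(\bar y,q)+\delta\le\alpha_\infty^*+\delta .
\]

All distributions involved are supported on the $\tO(T)$ samples. Using dyadic pieces, we evaluate $G(\cdot,\mu)$ or $G(y,\cdot)$ on a working set in $\tO(T)$ time. Maintaining a running sum for each level costs the same. So the rounds cost $\tO(T^2)$ in total, as do the terms $s$ in Lemma~\ref{lem:gibbs}(b). There are $(k_J/k_j)^{1+1/c}$ blocks of level $j$, and for every $r>0$,
\[
(k_J/k_j)^{1+1/c}\,k_j^r\le\max\{T,k_J^r\}.
\]
The remaining sampling cost is thus $\tO(\delta^{-2}+\delta^{-d/2}+Tn^{1-1/(2d)})$. Only $JK=\tO(1)$ values of $\beta$ occur, so preprocessing costs $\tO(n)$.

Finally, apply Lemma~\ref{lem:halve}(b) to $\bar\mu$ with $\zeta=\delta/2$. With probability at least $3/4$, this adds at most $\delta$ to the error. Repeat it $O(\log\phi^{-1})$ times and keep the best result, evaluated on $\Z$ with a range tree. Dividing $\delta$, $\phi$, and $\gamma$ by two gives the theorem.
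\end{proof}

\section{Hardness}\label{sec:hard}

Here an algorithm must achieve error at most $\alpha_p^*+\delta$ with probability at least $2/3$. Appendix~\ref{app:hard} contains the proofs.

\subsection{Unconditional lower bounds}

\begin{theorem}\label{thm:lower}
Let $d\ge1$ and $\delta\le1/128$, and let $C$ be a sufficiently large constant.
\begin{enumerate}
\item[(a)] For $p=1$ and $n\ge C\delta^{-2}$, every algorithm reads $\Omega(\delta^{-2})$ elements of $\Z$ in the worst case. For $p=\infty$, it reads $\Omega(n)$ elements.
\item[(b)] For $n\ge1/\delta$, some training set forces output size $\Omega(\delta^{-1})$ for $p\in\{1,\infty\}$, and $\Omega(\delta^{-1/2})$ for $p=2$.
\end{enumerate}
\end{theorem}

For $d\le4$, Theorem~\ref{thm:main} is therefore optimal in both time and size, up to logarithmic factors.

\subsection{Conditional lower bounds}

The \emph{combinatorial clique hypothesis} asserts that, for $d\ge3$ and $\gamma>0$, no combinatorial algorithm detects a $d$-clique in a $V$-vertex graph in $O(V^{d-\gamma})$ time. As usual, ``combinatorial'' informally excludes fast matrix multiplication and similar algebraic methods. Our algorithms use none. The next statement makes precise a remark of~\cite{ARSY}. For $p\in\{1,\infty\}$ we use their reduction, which builds on~\cite{Chan08}, with a sharper estimate of the gap. The case $p=2$ needs a different instance.

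\begin{theorem}\label{thm:clique}
Let $d\ge3$, $p\in\{1,2,\infty\}$, and $0<\gamma\le1/2$. An algorithm with running time $O((n+\delta^{-1})^{d/2-\gamma})$ yields, by a combinatorial reduction, an algorithm for $d$-clique with running time $V^{d-2\gamma}\log^{O(1)}V$.
\end{theorem}

This does not rule out algebraic speedups. In particular, the hyperclique hypothesis, which supported lower bounds against all algorithms for related box problems, has been refuted~\cite{Fischer}.

\section{Related Work}

\paragraph{Selectivity estimation.}
The closest work is~\cite{ARSY}, which also proves that exact fitting with a prescribed support size is NP-hard. Recent theoretical papers study generalization~\cite{Wu} and regret in an online model~\cite{Shen}, rather than the time needed to fit a given workload.

\paragraph{Geometric and optimization tools.}
Partitions in which boxes become slabs go back to Overmars and Yap~\cite{OY}, and we use Chan's version~\cite{Chan13}. Deriving a linear program from a dynamic program is classical~\cite{MRC}. Solving approximately and then repairing violated constraints is common for flows and optimal transport~\cite{Sherman,AWR}. Lemma~\ref{lem:solve} uses importance sampling with a local-norm variance bound, as in sublinear and coordinate methods for matrix games~\cite{CHW,CJST}. Our contribution is the weighted formulation~\eqref{eq:psi}, whose repair costs match the sampling budget that the partition allows.

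The $\ell_\infty$ algorithm draws on Clarkson's reweighting with random nets~\cite{Clarkson}, on the injection of fresh weight used to track experts~\cite{HW}, and on mirror-prox~\cite{Nem}. The hierarchy of blocks is what keeps the total sampling cost at $\tO(\delta^{-d/2})$ in high dimensions.

\section{Conclusion and future work}

For the $\ell_1$ error, fitting a distribution to rectangle selectivities takes $\tO(\delta^{-\max\{2,d/2\}})$ time and $\tO(1/\delta)$ points. Both bounds are tight in the sense of Section~\ref{sec:hard}.

Some gaps remain. For $p=\infty$ we do not reach the natural target $\tO(n+\delta^{-2}+\delta^{-d/2})$. For $d\le3$, we do not show that $\delta^{-2}$ is necessary when $p=2$ or when $n$ is much smaller than $\delta^{-2}$. Our arguments are also specific to rectangles, and it would be interesting to find the right exponents for halfspaces and balls.

\appendix
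\section{Proofs for Section~\ref{sec:hard}}\label{app:hard}

\subsection{Proof of Theorem~\ref{thm:lower}}

(a) Let all $n$ rectangles equal one bounded rectangle $R$, and write $t=\mu(R)$. If a fraction $1/2+\beta$ of the labels are $1$ and the rest are $0$, then $\err_1=1/2+\beta-2\beta t$. Excess error at most $\delta$ forces $t\ge3/4$ when $\beta\ge2\delta$, and $t\le1/4$ when $\beta\le-2\delta$.

Draw the labels independently, with mean either $1/2+4\delta$ or $1/2-4\delta$. For $n\ge C\delta^{-2}$, with probability $0.99$ the value $\beta$ has the corresponding sign and $|\beta|\ge2\delta$. The algorithm thus identifies the mean with probability at least $0.65$. Each label it reads contributes $O(\delta^2)$ to the KL divergence between the two transcripts. By Pinsker's inequality, it must read $\Omega(\delta^{-2})$ labels.

For $p=\infty$ and $n\ge2$, all-zero labels force $t\le\delta$. A single label $1$ at an unknown position forces $t\ge1/2-\delta$. Telling these cases apart takes $\Omega(n)$ reads.

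(b) Let $R_i=[0,i]\times[0,1]^{d-1}$ and $s_i=i/n$, so that $\alpha_p^*=0$. The rectangles are nested. Hence, if $|\mu|<k$, the numbers $\mu(R_i)$ take at most $k$ values. For $n\ge4k$, at most $k(n/(4k)+1)\le n/2$ labels lie within $1/(8k)$ of one of these values. So $\err_\infty\ge\err_1>1/(16k)$ and $\err_2>1/(128k^2)$. Take $k=\lfloor1/(16\delta)\rfloor$ or $k=\lfloor(128\delta)^{-1/2}\rfloor$, respectively.\qed

\subsection{Proof of Theorem~\ref{thm:clique}}

Number the vertices $0,\dots,V-1$ and let $B=[0,V)^d$. For axes $a<b$ and vertices $u,v$, consider the rectangle $\{q\in B:\lfloor q_a\rfloor=u,\ \lfloor q_b\rfloor=v\}$. Call it an \emph{edge rectangle} if $u$ and $v$ are adjacent, and a \emph{non-edge rectangle} otherwise, including when $u=v$.

For $p\in\{1,\infty\}$, label $B$ with $1$ and every non-edge rectangle with $0$. A $d$-clique gives a point of $B$ outside all non-edge rectangles, so $\alpha_p^*=0$. If there is no clique, the non-edge rectangles cover $B$, and the absolute errors sum to $1-\mu(B)+\sum_R\mu(R)\ge1$. Then $\alpha_p^*\ge1/n$.

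For $p=2$, let $h=\binom d2$. Label each of the $m$ edge rectangles with $1$, and add $h^2$ copies of $B$ with label $0$. Writing $t=\mu(B)$ and summing over edge rectangles $R$, we have
\[
n\cdot\err_2(\mu,\Z)=m-2\sum_R\mu(R)+\sum_R\mu(R)^2+h^2t^2 .
\]
A clique gives a point that lies in $h$ edge rectangles. Placing mass $1/(h+1)$ there and the rest outside $B$ gives the value $m-h/(h+1)$. If there is no clique, every point lies in at most $h-1$ edge rectangles. The value is then at least
\[
m-2(h-1)t+h^2t^2\ge m-\frac{(h-1)^2}{h^2}\ge m-\frac{h-1}h .
\]
The two bounds differ by $1/(h(h+1))$.

In all cases $n=O(V^2)$, and the optima for graphs with and without a clique are separated by known thresholds that are $\Omega(1/n)$ apart. Run the algorithm with $\delta$ equal to a third of this gap, and compute the error of its output with a range tree. This decides whether a clique exists within the stated time.\qed

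\end{document}
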